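\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand\theoremname{#1}\begin{namedtheorem}}
{\end{namedtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}
\newcommand{\kk}{\Bbbk}
\newcommand{\cX}{\mathcal X}\newcommand{\cM}{\mathcal M}
\newcommand{\sP}{\mathscr P}\newcommand{\sM}{\mathscr M}
\newcommand{\Scan}{\mathscr S_{\mathrm{can}}}
\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
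\newcommand{\fb}{\mathfrak b}\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\gp}{\mathrm{gp}}
\newcommand{\out}{\mathrm{out}}\newcommand{\virt}{\mathrm{virt}}
\newcommand{\gw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{A short proof of the consistency of the canonical wall structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross and Siebert attached to a log Calabi--Yau pair a wall structure built from
punctured Gromov--Witten invariants. They proved that it is consistent, and that
its ring of theta functions is the intrinsic mirror ring. We give shorter proofs
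of both theorems, in the original generality. There are two simplifications.
First, the wall-crossing formula comes from solving equations
$w_i^{-d}=\gamma_i$ on a single rational curve, without the splitting formula for
toric gluing strata. Second, one algebraic criterion gives consistency at joints
of every codimension, and no correspondence between broken lines and punctured
maps is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The mirror of a log Calabi--Yau pair $(X,D)$ can be built in two ways. One can
write down its coordinate ring, with counts of rational curves in $X$ as structure
constants \cite{GS1}. Or one can glue it from standard charts, following the
instructions of a wall structure \cite{GHS}. The second construction requires the
wall structure to be \emph{consistent}. For surfaces, a consistent wall structure
was obtained from curve counts in \cite{GHK}. Gross and Siebert \cite{GS2} defined
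the \emph{canonical wall structure} $\Scan$ in all dimensions, proved its
consistency, and showed that the two constructions agree. This paper gives shorter
proofs of their theorems.

\subsubsection*{Statement of main results}
Let $\kk$ be algebraically closed of characteristic zero. Let $X$ be a smooth
$n$-dimensional variety with the log structure of a simple normal crossings
divisor $D=\sum D_i$, all intersections of the $D_i$ being connected. In the
\emph{absolute case} $X$ is projective. In the \emph{relative case} there is a
projective log smooth morphism $g:X\to S$, where $S$ is a smooth affine curve or
the spectrum of a DVR, with log structure at one closed point $0$. Fix an
expression $K_X+D\equiv_\QQ\sum a_iD_i$ with $a_i\ge0$. A stratum is \emph{good}
if it is an intersection of divisors $D_i$ with $a_i=0$. Throughout we impose the
hypotheses of \cite{GS2}.

\begin{named}{Assumption T}
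\textup{(T1)} There is a good stratum of dimension zero.
\textup{(T2)} Good strata of dimension one meet only good divisors.
\textup{(T3)} In a good stratum of dimension at least two, the union of the
smaller good strata is connected.
\textup{(T4)} In the relative case, $g$ has geometrically connected fibres on each
good stratum.
\end{named}

The good strata define a cone complex $B$. Each integral point $p\in B(\ZZ)$ has
two theta functions: a sum $\vartheta_p$ over the broken lines of $\Scan$, and a
sum $\vartheta_p^{\log}$ of two-pointed punctured invariants. The definitions are
recalled in \S\ref{sec:setup} and \S\ref{sec:punctured}. The following are
Theorems~4.5, 5.2 and~6.1 of \cite{GS2}.

\begin{named}{Theorem A}
For all $p\in B(\ZZ)$ we have $\vartheta_p=\vartheta_p^{\log}$.
\end{named}

\begin{named}{Theorem B}
The wall structure $\Scan$ is consistent in the sense of \cite{GHS}.
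\end{named}

\begin{named}{Theorem C}
The $\vartheta_p$ multiply with the structure constants of \cite{GS1}. Hence the
mirror family defined by $\Scan$ is the intrinsic mirror family.
\end{named}

\subsubsection*{What is simplified}
The proof in \cite{GS2} begins with a term-by-term form of Theorem~A. This takes a
bijection between decorated broken lines and decorated tropical types, and then
Wu's splitting formula \cite{Wu}. To apply that formula one chooses a displacement
vector, classifies the displaced types, and computes a lattice multiplicity and a
vertex invariant. The theta functions are then shown to patch. Consistency is
deduced separately in codimensions zero, one and two, and in the last case the
geometric argument is run again for broken lines confined near the joint.

We keep the plan of deducing consistency from patching, but we cut a curve only at
its last vertex. In \S\ref{sec:cut} the gluing problem there becomes the degree of
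a proper map. A general fibre is found by placing $l$ points on $\PP^1$ subject to
$w_i^{-d}=\gamma_i$, and the $d^l$ solutions account for the $d$-th power of the
wall function. This shows directly that $\vartheta_p^{\log}$ patches
(\S\ref{sec:patch}). Broken lines enter only in an algebraic lemma
(\S\ref{sec:criterion}): for any wall structure, every patching family is a linear
combination of sums over broken lines. Theorem~B then follows from Nakayama's
lemma, and Theorem~A is a by-product. The same count and the same lemma give
Theorem~C in \S\ref{sec:ring}.

We take definitions from \cite{GS2}, but no results. Theorems~A and~B use only the
foundational facts (M1)--(M5) of \S\ref{sec:review}. Theorem~C also uses, as does
its original proof, that the structure constants of \cite{GS1} do not depend on the
point constraint.

\subsubsection*{Related work}
Several steps are adapted from \cite{GS2}. The remarks on strata in
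\S\ref{sec:skeleton} follow its \S1, and Lemma~\ref{lem:tropical} is a shortened
form of its Lemma~2.5. Step~2 of Theorem~\ref{thm:patch} is its linear equivalence
argument, expressed by a line bundle. The reduction at the start of
\S\ref{sec:ring} follows its Theorem~6.4.

Counting logarithmic enhancements by maps of tori goes back to Nishinou and Siebert
\cite{NS}, and Gross \cite{Gr2} derives transverse gluing formulae in this way. The
description of rational curves in a toric stratum by products of linear forms is
close to \cite{RW}. Following broken lines across a wall is the argument of
\cite{Gr1,CPS}. Reading off the coefficient of $\vartheta_p$ near $p$ is familiar
for consistent wall structures \cite{GHK,GHKK,GHS}; here it is used before
consistency is known.

Keel and Yu \cite{KY}, and Keel, White and Yu \cite{KWY}, prove consistency for
scattering diagrams defined by non-archimedean cylinders in affine log Calabi--Yau
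varieties. Hinault and Yu \cite{HY} compare these counts with logarithmic ones and
identify the two diagrams for surfaces. Johnston \cite{Jo} expresses $\Scan$ by
orbifold invariants and extends the comparison of products to pairs without
zero-dimensional strata.

\section{The setup}\label{sec:setup}

\subsection{The skeleton and its affine structure}\label{sec:skeleton}
The tropicalization $\Sigma(X)$ is a fan in $\bigoplus\RR D_i^*$, with one cone
$\sigma$ for each closed stratum $X_\sigma$. We write $\Lambda_\sigma$ for the
lattice of a cone $\sigma$. Let $\sP$ be the subfan of good strata and $B$ its
support. By (T3), cones of dimension at most $n-2$ have connected links in $\sP$.
Starting from (T1), induction on $n$ applied to the links of rays shows that all
maximal cones have dimension $n$, and that
\begin{equation}\label{eq:connected}
\text{the maximal cones containing a given cone are connected through facets
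containing it.}
\end{equation}

Let $\rho\in\sP$ have dimension $n-1$. If the curve $X_\rho$ is complete, then by
(T2) and adjunction it is a $\PP^1$ containing exactly two zero-dimensional strata.
Then $\rho$ lies in two maximal cones $\sigma,\sigma'$ and is called
\emph{interior}. Otherwise $X_\rho\cong S$ by (T4), and $\rho$ lies in a single
maximal cone. The cones of this second kind form $\partial B$. Across an interior
$\rho$, the affine structure identifies both $\Lambda_\sigma$ and
$\Lambda_{\sigma'}$ with
\begin{equation}\label{eq:chart}
\Lambda=(\Lambda_\sigma+\Lambda_{\sigma'})\big/\ZZ\cdot
\textstyle\sum_i(D_i\cdot X_\rho)D_i^*.
\end{equation}
In general $\Lambda$ denotes the tangent lattice of $B$ at the place under
discussion.

Call $\kappa\in\sP$ \emph{toric} if it is maximal, or interior of codimension one.
Put $[X_\kappa]=0$ in the first case. Let $\cX$ be the Artin fan of $X$, with
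closed strata $\cX_\kappa$, and let $T=\Lambda\otimes\GG_m$.

\begin{lemma}\label{lem:toric}
For toric $\kappa$, the map $X_\kappa\to\cX_\kappa$ is a $T$-torsor, and the log
tangent bundle $\Theta_X$ is trivial on $X_\kappa$. The linear functions
$\chi\in\Lambda^*$ lift multiplicatively to sections
$\mu_\chi\in\Gamma(X_\kappa,\cM_{X_\kappa}^\gp)$. For a log morphism
$Y\to\cX_\kappa$, pulling back the $\mu_\chi$ identifies its lifts to $X_\kappa$
with the lifts of $\Lambda^*\to\Gamma(Y,\overline\cM_Y^\gp)$ to
$\Gamma(Y,\cM_Y^\gp)$.
\end{lemma}

\begin{proof}
The cones containing $\kappa$ generate a fan in $\Lambda_\RR$. All the statements
hold for the stratum $\kappa$ of its toric variety, with $\mu_\chi$ the characters.
This stratum is isomorphic to $X_\kappa$ over $\cX$. Indeed, the map to $\cX$ is
given by the bundles $\mathcal O(D_i)$ with their sections, and on
$X_\rho\cong\PP^1$ their degrees agree with the toric ones by \eqref{eq:chart}.
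\end{proof}

\subsection{Wall structures and consistency}\label{sec:walls}
Fix a finitely generated group $H_2(X)$ of curve classes, paired with divisors, in
which non-constant stable maps have non-torsion class. Let $Q\subset H_2(X)$ be a
finitely generated saturated monoid containing the effective classes, with
$Q^\times=H_2(X)_{\mathrm{tors}}$. Put $\fm=Q\setminus Q^\times$, fix an ideal $I$
with radical $\fm$, and set $\kk_I=\kk[Q]/I$. The ideal $\fm$ is nilpotent in
$\kk_I$. Monomials of $R_\sigma=\kk_I[\Lambda_\sigma]$ are written $t^Az^m$.

A \emph{wall structure} is given by a subdivision of $\sP$ into rational cones and
a function $f_\fp\in1+\fm\,\kk_I[\Lambda_\fp]$ for each \emph{wall}, that is, each
cone $\fp\not\subset\partial B$ of codimension one. The cones of codimension zero
and two are the \emph{chambers} and \emph{joints}. A point is \emph{general} if it
lies on no rational hyperplane.

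Suppose we pass from a chamber $\fu$ to a chamber $\fu'$ through a wall $\fp$. Let
$\kappa\in\sP$ be the smallest cone containing $\fp$, and put
$\hat f_\fp=t^{[X_\kappa]}f_\fp$. Let $\delta\in\Lambda^*$ be primitive, zero on
$\fp$ and positive on $\Int\fu'$. For $F\in\kk_I[\Lambda]$, let $F^{[d]}$ be the
sum of the terms $az^m$ with $\delta(m)=-d$.

\begin{definition}\label{def:patch}
A family $F$ of elements $F_\fu\in R_\sigma$, one for each chamber
$\fu\subset\sigma$, \emph{patches} if
\begin{enumerate}
\item[(P1)] $F_{\fu'}^{[d]}=\hat f_\fp^{\,d}\,F_\fu^{[d]}$ for every such passage
and every $d\ge0$;
\item[(P2)] no exponent of $F_\fu$ points out of $B$ along a facet of $\fu$ in
$\partial B$.
\end{enumerate}
We write $F(x)=F_\fu$ for $x\in\Int\fu$.
\end{definition}

Taken in both directions, (P1) is compatibility with the gluing maps of \cite{GHS}.
For maximal $\kappa$ it says that $F_{\fu'}=\theta_\fp(F_\fu)$, where
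$\theta_\fp(z^m)=f_\fp^{-\delta(m)}z^m$. For $\kappa=\sigma\cap\sigma'$ of
codimension one it says that $(F_\fu,F_{\fu'})$ lies in the subring
\[
R_\fp=\kk_I[\Lambda_\kappa][Z_+,Z_-]/(Z_+Z_--\hat f_\fp)\ \subset\
R_\sigma\times R_{\sigma'},
\]
where $Z_+=(z^\xi,\hat f_\fp z^\xi)$ and $Z_-=(\hat f_\fp z^{-\xi},z^{-\xi})$ for
some $\xi$ with $\delta(\xi)=-1$. In particular, patching families form a
$\kk_I$-algebra.

A \emph{broken line} for $p\ne0$ is a path that comes from infinity, avoids the
joints, and crosses finitely many walls. Between crossings it carries a monomial
$az^m$ and has velocity $-m$. The first monomial is $z^p$. At a crossing, $az^m$ is
replaced by a term $a'z^{m'}$ of $\hat f_\fp^{\,d}az^m$, where $d=-\delta(m)>0$.
For general $x$, let $\vartheta_p(x)$ be the sum of the final monomials of the
broken lines for $p$ ending at $x$. Put $\vartheta_0=1$.

For a joint $\fj$, replace each cone containing $\fj$ by its tangent wedge along
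$\fj$ and discard the others. This gives a wall structure on a space $B_\fj$, with
its own sums $\vartheta^\fj_p$ for $p\in B_\fj(\ZZ)$. The codimension of $\fj$ is
that of the smallest cone of $\sP$ containing it. \emph{Consistency}
\cite[Defs.~2.13, 2.14, 3.9]{GHS} means the following.
\begin{enumerate}
\item[(C0)] Around a joint of codimension zero, the $\theta_\fp$ compose to the
identity.
\item[(C1)] At an interior joint of codimension one, separating walls
$\fb_1,\fb_2\subset\sigma\cap\sigma'$, the composites of the $\theta_\fp$ on the
two sides carry $R_{\fb_1}\subset R_\sigma\times R_{\sigma'}$ onto $R_{\fb_2}$.
\item[(C2)] At a joint of codimension two, each $\vartheta^\fj_p$ is constant on
chambers and patches on $B_\fj$.
\end{enumerate}

\section{Punctured maps and the canonical wall structure}\label{sec:punctured}

\subsection{Review of the moduli theory}\label{sec:review}
All curves have genus zero. A \emph{type} $\tau$ is a tree with labelled legs, with
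a cone $\bs(\cdot)\in\Sigma(X)$ for each vertex, edge and leg, and a contact order
for each oriented edge and leg. Types are assumed realizable. The tropical maps of
type $\tau$ then form the interior of a cone, also written $\tau$, whose faces
correspond to contractions $\tau\to\omega$.

Let $\fM(\tau)$ be the stack of basic $\tau$-marked punctured maps to $\cX$, and
$\sM(\tau)$ the stack of stable ones to $X$, with arbitrary curve classes. Both are
taken over $\Spec\kk$. There are similar stacks for a \emph{class} $\beta$, which
prescribes only the contact orders of the legs. We use the following facts.

\begin{enumerate}
\item[(M1)] \cite[\S3, \S5]{ACGS} If $\omega$ has $N$ legs, then $\fM(\omega)$ is
reduced of pure dimension $N-3-\dim\omega$. At a point of type $\tau$ it is,
smooth locally, the closed stratum given by the face $\omega$ in the affine toric
variety of $\tau$. The closure $\fM_\tau$ of the locus of type $\tau\to\omega$ is
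the image of a finite map $\fM(\tau)\to\fM(\omega)$ of degree
$|\Aut(\tau/\omega)|$, along which $\sM(\omega)$ pulls back to $\sM(\tau)$. This
last statement also holds for a class in place of $\omega$.

\item[(M2)] \cite[Thms.~A, B]{ACGS} For a type or class, the part $\sM(\tau)_A$ of
total curve class $A$ is a Deligne--Mumford stack of finite type, proper if the
curves are confined to a projective subscheme of $X$. The map
$\varepsilon:\sM(\tau)\to\fM(\tau)$ has a perfect obstruction theory given by
$R\pi_*f^*\Theta_X$. For a type, $[\sM(\tau)]^\virt=\varepsilon^![\fM(\tau)]$.

\item[(M3)] \cite[\S2.2]{ACGS} If $C_v$ is the subcurve of a vertex $v$, the
contact orders leaving $v$ add up to $\sum_i(D_i\cdot C_v)D_i^*$.

\item[(M4)] \cite[Thm.~C, \S5.3]{ACGS} Cut $\tau$ at some edges into types
$\tau_i$. Let $\fM^\ev$ be the stack over $\fM$ that also records a lift from $\cX$
to $X$ of each cut node or new puncture. Each lift is a smooth choice of dimension
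$n$, and $\varepsilon$ factors through $\fM^\ev$ with a compatible obstruction
theory. The splitting map $\fM^\ev(\tau)\to\prod\fM^\ev(\tau_i)$ is finite and
representable. The base change of $\prod\sM(\tau_i)$ along it is $\sM(\tau)$,
obstruction theory included.

\item[(M5)] Virtual pull-back is functorial, and commutes with Chern classes and
finite push-forward \cite{Ma}. Moreover, let $\phi$ be a proper map of
Deligne--Mumford type between Artin stacks of the same pure dimension, of generic
degree $e$. Then the virtual class of a base change along $\phi$ pushes forward to
$e$ times the virtual class. This is Costello's formula, in the form
\cite[Thm.~1.1]{HW}.
\end{enumerate}

The curves we count meet a complete stratum, so in the relative case they lie in
the projective fibre $g^{-1}(0)$. The contact orders of their legs involve only
good divisors, so $(K_X+D)\cdot A=0$ by (M3), and the virtual dimension is
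$\dim\fM(\tau)+n$. When this is zero, put
\[
\gw\tau=\sum_{A\in Q\setminus I}\deg[\sM(\tau)_A]^\virt\,t^A\in\kk_I.
\]
With degrees weighted by $t^A$ in the same way, (M1) and (M5) give
\begin{equation}\label{eq:stratum}
\deg\varepsilon^![\fM_\tau]=\gw\tau/|\Aut(\tau/\omega)|.
\end{equation}

Call $\tau$ \emph{effective} if $\sM(\tau)\neq\emptyset$. An effective type is
\emph{balanced} at every vertex $v$ with $\bs(v)\in\sP$ of codimension at most one,
meaning that the contact orders leaving $v$ add up to zero in $\Lambda$. This
follows from (M3) and \eqref{eq:chart}, since $C_v$ is contracted or covers a
complete $X_\rho$.

\subsection{Walls and logarithmic theta functions}
A \emph{rooted type} is a type $\tau$ with a distinguished leg $L_\out$ such that
$\bs(L_\out)\in\sP$. Its other legs, the \emph{inputs}, have contact orders in
$B(\ZZ)\setminus\{0\}$. Let $v$ be the vertex of $L_\out$ and $u_\tau$ its contact
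order. Let $h_\tau(s)$ be the position of $v$ for $s\in\tau$, and define
\[
\hat h_\tau:\hat\Lambda_\tau=\Lambda_\tau\oplus\ZZ\longrightarrow
\Lambda_{\bs(L_\out)},\qquad(s,\lambda)\longmapsto h_\tau(s)+\lambda u_\tau .
\]
The leg sweeps out the cone
$Z_\tau=\hat h_\tau(\tau\times\RR_{\ge0})\cap\bs(L_\out)$, which has the same span
as the image of $\hat h_\tau$. Call $\tau$ \emph{rigid} if $\hat h_\tau$ is
injective. Then $u_\tau\ne0$, and we put
$k_\tau=|\coker(\hat h_\tau)_{\mathrm{tors}}|$.

\begin{definition}
A \emph{wall type} is a rigid type with no input, $\dim Z_\tau=n-1$ and
$Z_\tau\not\subset\partial B$. A \emph{broken line type} for $p$ is a rigid type
with one input, of contact order $p$, and $\dim Z_\tau=n$. For each maximal cone
$\sigma\ni p$ we also admit a \emph{trivial} broken line type, which has no vertex
and has $Z_\tau=\sigma$, $u_\tau=-p$ and $k_\tau=\gw\tau=1$.
\end{definition}

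These types have virtual dimension zero. Give each the weight
\[
W(\tau)=\frac{k_\tau\gw\tau}{|\Aut\tau|}\,z^{-u_\tau}.
\]
The function of $\Scan$ at a point $y$ lying on exactly one rational hyperplane,
and the logarithmic theta function at a general point $x$, are
\begin{equation}\label{eq:defs}
f_y=\exp\sum_{\substack{\tau\text{ wall type}\\ y\in Z_\tau}}W(\tau),
\qquad\qquad
\vartheta_p^{\log}(x)=\sum_{\substack{\tau\text{ broken line type for }p\\
x\in Z_\tau}}W(\tau).
\end{equation}
We put $\vartheta_0^{\log}=1$. By \eqref{eq:stratum} and the orbit--stabilizer
formula, $f_y$ is the function of both the undecorated and the decorated wall
structure of \cite[\S3.2]{GS2}. The balancing conditions imposed there hold
automatically for effective types.

By (M3), the curve class and the inputs determine $u_\tau$. So by (M2) only
finitely many wall types, and finitely many broken line types for $p$, have
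non-zero weight. A stable map with at most two legs is non-constant, so all weights
except those of trivial types vanish modulo $\fm$. Hence the $f_y$ form a wall
structure,\footnote{In \cite{GHS} a monomial $t^Az^{-u_\tau}$ must also be defined
at each point $y$ where $Z_\tau\subset\sigma$ meets the interior of a facet $\rho$
of $\sigma$. This is a condition only if $u_\tau$ points from $\rho$ into $\sigma$,
say with multiplicity $d$. It then asks that $\rho$ be interior and
$A-d[X_\rho]\in Q$. It holds because $y=h_\tau(s)$ for some $s\in\tau$, and by (M3)
the subcurve that $s$ collapses onto $v$ covers $X_\rho$ with degree at least $d$.}
and for $x\in\sigma$
\begin{equation}\label{eq:leading}
\vartheta_p^{\log}(x)\equiv
\begin{cases}z^p,&p\in\sigma,\\0,&p\notin\sigma,\end{cases}\qquad\mod\fm .
\end{equation}

\subsection{A tropical lemma}
Cut a rooted type $\tau$ at all edges adjacent to $v$. This leaves a type $\tau_v$
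with one vertex, and \emph{branches} $\tau_i$, each rooted at its cut edge. An
input at $v$ counts as a trivial branch. Put $\kappa=\bs(v)$ and $u_i=u_{\tau_i}$,
so that balancing at $v$ reads $u_\tau=\sum u_i$. We only cut when $\kappa$ has
codimension at most one, so the cut edges lie in $\sP$ by (T2). Branches of
effective types are effective.

An element of $\Lambda_\tau$ is a position $y\in\Lambda_\kappa$ of $v$ together
with a preimage of $y$ under $\hat h_{\tau_i}$ for each non-trivial branch.
Therefore, with $i$ running over these branches,
\begin{equation}\label{eq:fibre}
\Span h_\tau(\tau)=\Span\kappa\cap\bigcap_i\Span Z_{\tau_i},\qquad
\ker h_\tau=\bigoplus_i\ker\hat h_{\tau_i}.
\end{equation}

\begin{definition}
A \emph{bend} is a non-trivial broken line type with the following properties. The
cone $\kappa$ is toric, and $\tau$ is balanced at $v$. The branches are a broken
line type $\tau_0$ and wall types $\tau_1,\dots,\tau_l$, with $l\ge0$, whose cones
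$Z_{\tau_i}$ span the hyperplane $H=\Span h_\tau(\tau)$.

A \emph{join} is a rooted type, with $\kappa$ maximal and balanced at $v$, whose
branches are two broken line types $\tau_0,\tau_1$. By \eqref{eq:fibre}, $h_\tau$
is then injective, of some finite index $k'_\tau$.
\end{definition}

\begin{lemma}\label{lem:tropical}
\textup{(1)} An effective rooted type with no input and $u_\tau\ne0$ has
$\dim Z_\tau<n$.

\textup{(2)} Every effective non-trivial broken line type is a bend.
\end{lemma}

\begin{proof}
Put $H=\Span h_\tau(\tau)$. If $\dim Z_\tau=n$, then
$H+\RR u_\tau=\Lambda_\RR$. So $\kappa$ has codimension at most one, and
$u_\tau=\sum u_i$.

(1) Take a counterexample with fewest vertices. If $H\neq\Lambda_\RR$, some $u_i$
lies outside $H$. If $H=\Lambda_\RR$, some $u_i$ is non-zero. As $\Span Z_{\tau_i}$
contains $H+\RR u_i$, that branch is a smaller counterexample.

(2) Here $H$ is a hyperplane and $u_\tau\notin H$. If $\kappa$ lay in $\partial B$,
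no edge at $v$ could balance $u_\tau$, so $\kappa$ is toric. By \eqref{eq:fibre}
the non-trivial branches are rigid, and the spans of their cones contain $H$. By
(1), the branches without input are thus wall types spanning $H$, and their $u_i$
lie in $H$. The remaining branch has $u_0\notin H$ by balancing, so it is a broken
line type.
\end{proof}

\section{A cutting formula}\label{sec:cut}

For a bend, let $\delta\in\Lambda^*$ be the primitive equation of $H$ with
$d:=\delta(u_\tau)=\delta(u_0)>0$.

\begin{proposition}\label{prop:cut}
For a bend and for a join respectively,
\[
k_\tau\gw\tau=t^{d[X_\kappa]}\,k_{\tau_0}\gw{\tau_0}\prod_{i=1}^l
d\,k_{\tau_i}\gw{\tau_i},\qquad\qquad
k'_\tau\gw\tau=k_{\tau_0}\gw{\tau_0}\,k_{\tau_1}\gw{\tau_1}.
\]
\end{proposition}

\begin{proof}
Trivial branches are omitted from all products of stacks and all lists of choices
below.

\medskip
\textbf{Step 1.} \emph{Reduction to the degree of a map.}
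Let
\[
\fN=\fM(\tau)\times_{\fM(\tau_v)}\sM(\tau_v)
=\fM^\ev(\tau)\times_{\fM^\ev(\tau_v)}\sM(\tau_v).
\]
This stack parametrizes punctured maps to $\cX$ with a stable lift of the subcurve
$C_v$ to $X$. The lift lands in $X_\kappa$. By (M3) its class is $d[X_\kappa]$ for
a bend, and it is zero for a join. Since $\Theta_X$ is trivial on $X_\kappa$ and
$C_v$ has genus zero, $\sM(\tau_v)\to\fM(\tau_v)$ is unobstructed, hence smooth of
relative dimension $n$. So $\fN$ is reduced of pure dimension zero, and $[\fN]$ is
the virtual pull-back of $[\fM^\ev(\tau)]$. Consider
\[
\phi:\fN\longrightarrow\sM(\tau_v)\times\prod_i\fM^\ev(\tau_i)
\longrightarrow\prod_i\fM^\ev(\tau_i).
\]
By (M4) and (M2), $\phi$ is proper of Deligne--Mumford type. By (M1), its target is
reduced of pure dimension zero. By (M4) and functoriality, $\sM(\tau)$ with its
virtual class is the base change of $\prod\sM(\tau_i)$ along $\phi$. By (M5) it
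therefore suffices to show, over each component of the target, that
\begin{equation}\label{eq:degree}
k_\tau\deg\phi=d^{\,l}\prod_{i=0}^lk_{\tau_i},\qquad\text{respectively}\qquad
k'_\tau\deg\phi=k_{\tau_0}k_{\tau_1}.
\end{equation}

The locus in $\fN$ where the type is more degenerate than $\tau$ has negative
dimension, and so has its image. Hence there is a dense open substack $U$ of the
target over which $\phi$ is \'etale and all types are exactly $\tau$ and the
$\tau_i$. Then $\deg\phi$ is the number of points, weighted by automorphisms, in
the fibre $\Phi$ over a $\kk$-point $(\xi_i)$ of $U$.

\medskip
\textbf{Step 2.} \emph{Leading coefficients.}
Let $O$ be the standard log point, with generator $e$ of its log structure. A
punctured map over $O$ is a $\kk$-point $\xi$ of the stack of basic maps together
with an \emph{enhancement} of $\xi$ to a log morphism from $O$. Fix an integral
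point $s\in\Int\tau$. It restricts to an interior point of each $\tau_i$, and we
consider only enhancements with these tropicalizations. For a point of type
$\omega\in\{\tau,\tau_i\}$ they form a torsor under
$\Lambda_\omega\otimes\kk^\times$.

Let $q$ be a puncture or node of a map over $O$, lifted to $X_\kappa$, and let
$\zeta$ be a local coordinate on a component through $q$. At $q$ the section
$\mu_\chi$ pulls back to $\chi(c)\,e^a\zeta^b$, where the integers $a,b$ are
prescribed by the tropical map and $c\in T(\kk)$. By Lemma~\ref{lem:toric}, to lift
$q$ is to choose this \emph{leading coefficient} $c$. It depends on $\zeta$ only
through the non-zero covector $d\zeta|_q$, which we call a \emph{frame}. We need
two observations.

(a) The log structure at a node of length $\ell$ is given by a relation
$\zeta\zeta'=e^\ell$. So once a frame is chosen on one side, log structures at the
node correspond to frames on the other side. A lift of the node then corresponds to
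lifts of the two punctures with equal leading coefficients. The map to $\cX$
carries no information beyond $s$.

(b) Let $\xi$ have rigid type $\omega$, with its output puncture lifted to
$X_\kappa$. Its enhancements with a frame at that puncture form a torsor under
$\hat\Lambda_\omega\otimes\kk^\times$, where we let the last factor rescale frames
inversely. The leading coefficient is equivariant for
$\hat h_\omega\otimes\kk^\times$, whose kernel has order $k_\omega$. So for a
broken line type, every $c\in T(\kk)$ occurs exactly $k_\omega$ times. For a wall
type spanning $H$, the image of this homomorphism is the kernel of the character
$\delta$. In that case $\delta(c)$ is a constant $\gamma(\xi)\in\kk^\times$, and
every $c$ with $\delta(c)=\gamma(\xi)$ occurs exactly $k_\omega$ times.

\medskip
\textbf{Step 3.} \emph{The count.}
Let $\tau$ be a bend. The connected group $T$ acts on $\fM^\ev(\tau_i)$ by moving
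the lifted point, and for $i\ge1$ it rescales $\gamma$ through $\delta$. So in each
component we may choose $(\xi_i)\in U$ with $\gamma(\xi_1),\dots,\gamma(\xi_l)$
distinct.

Let $\widetilde\Phi$ be the groupoid of points of $\Phi$ with a framed enhancement
of leading coefficient~$1$. By (b) its weighted cardinality is $k_\tau\deg\phi$. We
now list its objects. The curve $C_v\cong\PP^1$ has a unique coordinate $w$ that
puts the branch $\tau_0$ at $w_0=0$, and the output at $\infty$ with frame
$d(1/w)$. The other branches are attached at distinct points
$w_1,\dots,w_l\in\kk^\times$. By Lemma~\ref{lem:toric} and balancing, $C_v$ has
exactly one lift to $X$ with leading coefficient $1$ at $\infty$, namely
\[
\mu_\chi\longmapsto e^{\chi(h_\tau(s))}\prod_{j=0}^l(w-w_j)^{-\chi(u_j)}.
\]
Its leading coefficient at $w_i$, in the frame $dw$, is
$c_i=\prod_{j\ne i}(w_i-w_j)^{-u_j}\in T(\kk)$. By (a), the remaining data are a
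framed enhancement of each $\xi_i$ with leading coefficient $c_i$. Thus
$\widetilde\Phi$ is equivalent to the set of these choices.

For $i=0$ there are always $k_{\tau_0}$ choices. For $i\ge1$ we have
$\delta(c_i)=w_i^{-d}$, because $\delta(u_j)=0$ for $j\geq1$. So by (b) there are
$k_{\tau_i}$ choices if
\[
w_i^{-d}=\gamma(\xi_i),
\]
and none otherwise. These $l$ equations have $d^{\,l}$ solutions, and in each
solution the $w_i$ are distinct because the $\gamma(\xi_i)$ are. This proves
\eqref{eq:degree} for a bend.

For a join, the three special points $0,1,\infty$ already fix $w$, and we use the
frame $d(1/w)$. Each point of $\Phi$ then has $k'_\tau$ enhancements of leading
coefficient $1$, this being the degree of $h_\tau\otimes\kk^\times$. The same list
has $k_{\tau_0}k_{\tau_1}$ entries.
\end{proof}

\section{Consistency}\label{sec:consistency}

\subsection{Wall-crossing for logarithmic theta functions}\label{sec:patch}

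\begin{theorem}\label{thm:patch}
Each $\vartheta_p^{\log}$ is constant on the chambers of $\Scan$ and patches.
\end{theorem}

\begin{proof}
Let $p\neq0$. For a non-trivial broken line type, $\hat h_\tau$ identifies $Z_\tau$
with the cone of pairs $(s,\lambda)$ cut out by $s\in\tau$, by $\lambda\ge0$, and by
upper bounds on $\lambda$ that keep the leg in $\bs(L_\out)$. Consequently:
\begin{enumerate}
\item[(i)] the only facet of $Z_\tau$ along which $u_\tau$ points inward is
$h_\tau(\tau)$;
\item[(ii)] a facet tangent to $u_\tau$ is $Z_\omega$ for a unique facet $\omega$
of $\tau$.
\end{enumerate}
For a trivial type, $u_\tau$ points inward along no facet. For an effective
non-trivial type, $h_\tau(\tau)\not\subset\partial B$ by Lemma~\ref{lem:tropical}.
So (i) gives (P2).

The function $\vartheta_p^{\log}$ is locally constant off finitely many rational
hyperplanes. Let $y$ be a point in the interior of a toric cone $\kappa$, lying on
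exactly one rational hyperplane $H=\ker\delta$, with $\delta$ primitive. Say that
$\tau$ \emph{covers} $y_\pm$ if $Z_\tau$ contains all points near $y$ with
$\pm\delta>0$. Let $\vartheta_\pm$ be the sum of the weights of these types, which
is the value of $\vartheta_p^{\log}$ on that side of $y$. It suffices to prove
\begin{equation}\label{eq:jump}
\vartheta_+^{[d]}=\big(t^{[X_\kappa]}f_y\big)^d\,\vartheta_-^{[d]}
\qquad\text{for all }d\ge0.
\end{equation}
Indeed, on a wall this is (P1). Inside a chamber, applied to $\delta$ and
$-\delta$, it gives $\vartheta_+=\vartheta_-$. The types that contribute to
\eqref{eq:jump} are those with $\delta(u_\tau)=d$.

\medskip
\textbf{Step 1.} \emph{The case $d>0$.}
Let $\tau$ cover $y_+$ and have non-zero weight. If $y\notin\Int Z_\tau$, then by
(i) and Lemma~\ref{lem:tropical} it is a bend with $y\in h_\tau(\tau)$. Its branch
$\tau_0$ covers $y_-$ and has $\delta(u_0)=d$, and the cones of its other branches
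contain $y$.

Conversely, take such a $\tau_0$ and any unordered collection
$\tau_1,\dots,\tau_l$ of wall types whose cones contain $y$. Each of them has a
unique tropical map whose output leg reaches $y$. Attach these to a vertex at $y$,
and add an output leg of contact order $\sum u_i$. By \eqref{eq:fibre} the result
is a bend covering $y_+$, unless $l=0$ and $\kappa$ is maximal. In that case
$y\in\Int Z_{\tau_0}$, since a leg ends only on the boundary of its cone. So these
exceptional collections account exactly for the types with $y\in\Int Z_\tau$.

For a bend, $\Aut\tau=\Aut\tau_0\times\Aut(\tau_1\sqcup\dots\sqcup\tau_l)$.
Proposition~\ref{prop:cut} and \eqref{eq:defs} now give
\[
\vartheta_+^{[d]}=t^{d[X_\kappa]}\,\vartheta_-^{[d]}\sum_{l\ge0}
\frac{(d\log f_y)^l}{l!},
\]
which is \eqref{eq:jump}.

\medskip
\textbf{Step 2.} \emph{The case $d=0$.}
Trivial types contribute equally to both sides, as do types covering both $y_+$ and
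$y_-$. By (ii), any other contributing type $\tau$ has a unique facet $\omega$ with
$y\in Z_\omega$. This $\omega$ is a rigid type of dimension $n-2$ with input $p$
and $\bs(L_\out)=\kappa$, and $Z_\omega$ spans $H$.

Fix such an $\omega$, and let $\tau\to\omega$ be any contraction with
$\dim\tau=n-1$. Let $\nu_\tau$ be the value of $\delta\circ h_\tau$ on the inward
generator of $\Lambda_\tau/\Lambda_\omega\cong\ZZ$. Then $\tau$ is a broken line
type if and only if $\nu_\tau\ne0$. In that case $k_\tau=|\nu_\tau|k_\omega$, and
$\tau$ covers only the side of $y$ given by the sign of $\nu_\tau$. Hence, by the
orbit--stabilizer formula,
\begin{equation}\label{eq:difference}
\vartheta_+^{[0]}-\vartheta_-^{[0]}=\sum_\omega
\frac{k_\omega z^{-u_\omega}}{|\Aut\omega|}
\sum_{\tau\to\omega}\frac{\nu_\tau\gw\tau}{|\Aut(\tau/\omega)|}.
\end{equation}

Pull $\delta$ back along the output puncture over $\fM(\omega)$. This gives a
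section of $\overline\cM^\gp_{\fM(\omega)}\oplus\ZZ$ whose second component is
$\delta(u_\omega)=0$. Its first component is $\delta\circ h_\tau$ at points of type
$\tau$. The lifts of this section to $\cM^\gp_{\fM(\omega)}$ form the torsor of a
line bundle $\mathcal L$. The section vanishes on the open stratum, which
trivializes $\mathcal L$ there, and the toric local models of (M1) give
\[
c_1(\mathcal L^{-1})\cap[\fM(\omega)]=\sum_{\tau\to\omega}\nu_\tau[\fM_\tau].
\]
On the proper stack $\sM(\omega)$ the puncture maps to $X_\kappa$, and the
pull-back of $\mu_\delta$ trivializes $\varepsilon^*\mathcal L$. Applying
$\deg\varepsilon^!$ and \eqref{eq:stratum}, we find that each inner sum in
\eqref{eq:difference} is zero.
\end{proof}

\subsection{An algebraic criterion}\label{sec:criterion}
Consider any wall structure on $B$ or on one of the spaces $B_\fj$. For a patching
family $F$ and an integral point $p$, let $c_p(F)\in\kk_I$ be the coefficient of
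$z^p$ in $F_\fu$, where $\fu$ is a chamber containing $p$. This does not depend on
$\fu$. Indeed, by \eqref{eq:connected} any two such chambers are connected through
walls containing $p$, and there (P1) applies with $d=0$. Only finitely many
$c_p(F)$ are non-zero.

\begin{lemma}\label{lem:expand}
Whether or not the wall structure is consistent, a patching family satisfies
$F(x)=\sum_pc_p(F)\,\vartheta_p(x)$ at every general point $x$.
\end{lemma}

\begin{proof}
Let $E(x,m)$ be the coefficient of $z^m$ in the difference of the two sides. Follow
the ray $x+\RR_{\ge0}m$.

If it stays in the chamber of $x$, then $m$ lies in that chamber, and both
coefficients equal $c_m(F)$. If it leaves the chamber through $\partial B$, then
both coefficients vanish, the first by (P2).

Otherwise it first meets a wall $\fp$, at a point $y$ lying on no other rational
hyperplane. Write $\hat f_\fp^{\,d}=\sum_ba_bz^b$, where $d=|\delta(m)|$. Choose
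general points $x_b=y+\epsilon(m-b)$ just beyond the wall. Then
\[
E(x,m)=\sum_ba_b\,E(x_b,m-b).
\]
For the coefficients of $F$ this recursion is (P1). For those of $\vartheta_p$ it
is the definition of a broken line.

Now iterate. We have $a_b\in\fm$, unless $b=0$ and the ray continues within the
same maximal cone of $\sP$. This exception occurs only boundedly many times in a
row. Since $\fm$ is nilpotent, $E(x,m)=0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that for every $p\in B(\ZZ)$ there is a patching family $F_p$ whose
reduction modulo $\fm$ is the right-hand side of \eqref{eq:leading}. Then the wall
structure is consistent.
\end{proposition}

\begin{proof}
Let $\fj$ be any joint and $p\in B_\fj(\ZZ)$. If $b$ is a large multiple of an
integral point of $\Int\fj$, then $p+b$ lies in a cone $\sigma\supset\fj$ exactly
when $p$ lies in its tangent wedge. Restrict $F_{p+b}$ to the chambers containing
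$\fj$, and put $G_p=z^{-b}F_{p+b}$. As $b$ is tangent to all walls and boundary
facets of $B_\fj$, the family $G_p$ patches on $B_\fj$. Modulo $\fm$ it is $z^p$ on
the maximal wedges containing $p$, and zero on the others. We now apply Nakayama's
lemma for the nilpotent ideal $\fm$.

In codimension zero, the $G_p$ span $R_\sigma$, and they are fixed by the composite
around $\fj$. This is (C0).

In codimension one, the $G_p$ span both $R_{\fb_1}$ and $R_{\fb_2}$, since they
reduce to the monomial bases. The two composites carry one spanning set to the
other. This is (C1).

In codimension two, $c_q(G_p)$ is congruent to $1$ for $q=p$ and to $0$ otherwise.
So the linear map $F\mapsto(c_q(F))_q$, from patching families on $B_\fj$ to
$\bigoplus_q\kk_I$, is surjective. By Lemma~\ref{lem:expand}, a preimage of the
$p$-th basis vector equals $\vartheta_p^\fj$. Thus $\vartheta_p^\fj$ patches, which
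is (C2).
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Theorem~\ref{thm:patch} and \eqref{eq:leading},
Proposition~\ref{prop:criterion} applies with $F_p=\vartheta_p^{\log}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $p\neq0$. We may compute $c_q(\vartheta_p^{\log})$ at a general point
$x+\lambda q$, where $x$ lies in a chamber containing $q$ and $\lambda\gg0$. This
point is not in $Z_\tau$ for any of the finitely many contributing non-trivial
types with $u_\tau=-q$, since its coordinate along the leg would be negative. So
$c_q(\vartheta_p^{\log})$ is $1$ for $q=p$ and $0$ otherwise, and
Lemma~\ref{lem:expand} applies.
\end{proof}

\section{Comparison with the intrinsic mirror ring}\label{sec:ring}

In both rings $\vartheta_0$ is the unit, so fix $p_0,p_1\in B(\ZZ)\setminus\{0\}$
and $r\in B(\ZZ)$. Let $\alpha\in\kk_I$ be the coefficient of $\vartheta_r$ in
$\vartheta_{p_0}\vartheta_{p_1}$ as defined in \cite{GS1}. We first recall how it
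can be computed.

Let $\beta$ be the class with contact orders $p_0,p_1,-r$, and let
$\fM^\ev(\beta)$ record a lift of the last puncture. We replace this stack by an
open substack of finite type that contains the images of all stable maps with curve
class outside $I$. Let $X_r$ be the stratum of the smallest cone containing $r$.
There is a log evaluation map $\fM^\ev(\beta)\to[X_r/\GG_m]$, where $\GG_m$ acts
only on the log structure, with weight $r$. On a type $\tau$ its tropicalization is
$h_\tau$ \cite[\S3]{GS1}.

Choose a maximal cone $\sigma\ni r$, and let $P$ be its dual monoid. Subdivide
$\sigma$ so that its chambers and the cones $h_\tau(\tau)\subset\sigma$ are unions
of cells. Choose $n$ independent integral vectors in a cell containing $r$, the
first being $r$ if $r\neq0$, and let $\fc$ be the cone they span. They define a
homomorphism $P\to\NN^n$, hence a morphism
\[
V=[\Spec(\NN^n\to\kk)/\GG_m]\longrightarrow[X_r/\GG_m]
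\]
supported at the point $X_\sigma$. Let $\fM_V$ be the fine saturated base change of
$\fM^\ev(\beta)$ to $V$. We quote the following.\footnote{The numbering is that of
the version of \cite{GS1} cited in \cite{GS2}. For $r=0$ the log structure on $V$
has one more free generator there, which does not change the underlying stacks.}

\begin{enumerate}
\item[(M6)] \cite[Thm.~2.9, Lem.~7.8, Thm.~7.10]{GS1} The map $\fM_V\to V$ is log
smooth and integral, and $\alpha=\deg\varepsilon^![\fM_V]$.
\end{enumerate}

\begin{proof}[Proof of Theorem~C]
Fix a general point $x\in\fc$. It lies in a chamber containing $r$.

\medskip
\textbf{Step 1.} \emph{Decomposition by types.}
The projection $\pi:\fM_V\to\fM^\ev(\beta)$ is finite. Let $\tau$ be the type at a
generic point of $\fM_V$. The cone of this point is $\tau\cap h_\tau^{-1}(\fc)$,
and its interior lies in $\Int\tau$. By log smoothness and integrality it maps
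bijectively onto $\fc$. Since $\fc$ has full dimension, $h_\tau$ is injective and
$\fc\subset h_\tau(\tau)$. By the choice of $\fc$, this inclusion is equivalent to
$x\in h_\tau(\tau)$.

Conversely, let $\tau$ have these two properties. Let $Q_\tau$ be its dual monoid,
and let $Y$ be the fibre over the origin of
\[
\Spec\kk[Q_\tau\oplus_P^{\mathrm{fs}}\NN^n]\longrightarrow\Spec\kk[\NN^n].
\]
This map is finite and flat of degree $[Q_\tau^\gp:P^\gp]=|\coker h_\tau|$, which
is therefore the length of $Y$. In a chart at a point of type $\tau$, the map $\pi$
is a base change of $Y\to\Spec\kk[Q_\tau]$. Moreover $\fM_V\to Y$ is strict and log
smooth there, hence smooth. So $\fM_\tau$ has coefficient $|\coker h_\tau|$ in
$\pi_*[\fM_V]$. By (M5), (M6) and \eqref{eq:stratum},
\begin{equation}\label{eq:alpha}
\alpha=\sum_{\substack{h_\tau\text{ injective}\\x\in h_\tau(\tau)}}
\frac{|\coker h_\tau|\,\gw\tau}{|\Aut\tau|}.
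\end{equation}

\medskip
\textbf{Step 2.} \emph{Cutting at the last vertex.}
Let $\tau$ be an effective type in \eqref{eq:alpha}. By \eqref{eq:fibre} its
non-trivial branches are rigid and have $n$-dimensional cones. So by
Lemma~\ref{lem:tropical}(1) every branch contains an input. As $C_v$ is contracted,
stability requires at least two branches. Hence $\tau$ is a join.

Conversely, take broken line types $\tau_0,\tau_1$ for $p_0,p_1$ with
$x\in Z_{\tau_0}\cap Z_{\tau_1}$ and $u_0+u_1=-r$. They glue at $x$ to a unique
join, whose automorphism group is $\Aut\tau_0\times\Aut\tau_1$. By
Proposition~\ref{prop:cut}, the sum \eqref{eq:alpha} is therefore the coefficient
of $z^r$ in $\vartheta_{p_0}^{\log}(x)\,\vartheta_{p_1}^{\log}(x)$. By Theorem~A
this is $c_r(\vartheta_{p_0}\vartheta_{p_1})$. By Lemma~\ref{lem:expand}, it is the
coefficient of $\vartheta_r$ in $\vartheta_{p_0}\vartheta_{p_1}$.
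\end{proof}

\end{document}
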